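\documentclass{amsart}
\usepackage{amssymb}

\title[Kostka-Foulkes Polynomials with Unequal Parameters]{Positivity of Kostka-Foulkes Polynomials of Type $B$ and $C$ with Unequal Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\en}{end}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\tD{\widetilde{D}}
\def\tp{\widetilde{\pi}}
\def\oE{\overline{E}}
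\def\e{\mathbf{e}}

\begin{document}

\begin{abstract}
The Kostka-Foulkes polynomials of type $B$ and $C$ depend on two parameters $t_s,t_l$, attached to the short and the long roots. For $t_s=t_l$ they are Lusztig's $t$-analogs of weight multiplicities, but in general they have negative coefficients. We show that they are nevertheless positive after a change of variables. In type $C$ they are polynomials in $t_l$ and $t_s-t_l$ with nonnegative integer coefficients, and in type $B$ the same holds with the extra variable $1-t_s$. We give positive formulas in terms of walks in a lattice, for all ranks and all dominant weights. It follows that, for parameters in $[0,1]$, all these polynomials take nonnegative values if and only if $t_l\le t_s$. The type $C$ results extend to the three-parameter Hall-Littlewood polynomials of type $BC$.
\end{abstract}

\maketitle

\section{Introduction}

Kostka-Foulkes polynomials are the coefficients in the expansion of Weyl characters in Hall-Littlewood polynomials. With one parameter $t$, they coincide with Lusztig's $t$-analogs of weight multiplicities. They are then affine Kazhdan-Lusztig polynomials \cite{kato,lusztig}, so their coefficients are nonnegative. In type $A$ this positivity is explained by the charge statistic of Lascoux and Sch\"utzenberger \cite{ls}. After deriving tableau formulas for Hall-Littlewood polynomials of type $B$ and $C$ from alcove walks, Lenart \cite{lenart} asked whether such formulas lead to a positive rule for the $t$-analogs in these types.

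The one-parameter problem has seen much progress. Choi, Kim, and Lee \cite{ckl} gave a positive formula in type $C$, and for spin weights in type $B$, using the energy function on Kirillov-Reshetikhin crystals. Gerber, Ion, Lecouvey, and Lenart \cite{gill} obtained formulas of this kind, including type $D$, from Mimachi's duality for Koornwinder polynomials. Fei and Zhang \cite{fz} gave a formula in all types based on cluster algebras.

However, the Hall-Littlewood polynomials which arise as spherical functions of $p$-adic groups \cite{macsph,macorth} have one parameter for each root length, and these parameters usually differ when the group is not split. The interpretation of the coefficients as Betti numbers is then lost, and so is their positivity. Already in type $C_2$, with parameters $t_s$ and $t_l$ for the short and long roots, one has
\[K_{(1,1),0}(t_s,t_l)=t_s-t_l+t_st_l\,.\]
The positive results we know of for unequal parameters concern special situations: the specialization $t_l=0$ \cite{panyushev,gill}, and spin weights in type $B$ \cite{ckl}, where no negative coefficients occur. For independent parameters in type $C$, Corato-Zanarella \cite{cz} recently computed the polynomials indexed by two fundamental weights, as alternating sums.

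In this paper we determine what becomes of Lusztig's positivity for unequal parameters in types $B$ and $C$. We show that all Kostka-Foulkes polynomials of type $C$ lie in $\N[t_l,\,t_s-t_l]$, and that all those of type $B$ lie in $\N[t_l,\,t_s-t_l,\,1-t_s]$. In both cases we give an explicit formula without cancellation in these variables. The resulting region of positivity is exact: in each rank $n\ge2$, and for $t_s,t_l\in[0,1]$, all the polynomials are nonnegative if and only if $t_l\le t_s$. In terms of spherical functions, this decides when every Weyl character is the Satake transform of a nonnegative function. We also obtain an exact criterion for the expansion of symplectic characters in the three-parameter polynomials of type $BC$. The types $F_4$ and $G_2$ are not covered, since the proof uses a duality which is special to the classical types.

Several ideas in the proof come from earlier work. As in \cite{gill}, we use Mimachi's duality to pass to Koornwinder polynomials at $t=0$. The specializations considered there are characters of crystals, which is not the case for our parameters. We therefore build the polynomials with the intertwiners of Knop, Cherednik, and Sahi \cite{knop,cherednik,sahi}, and expand the product as Ram and Yip did \cite{ry}. The expansion is in the standard basis of the Hecke algebra module, studied by Ion \cite{ion}, instead of in monomials. Selecting the terms which survive a limit follows \cite{lencharge,os}. Type $B$ needs two more steps, namely a difference operator of Rains \cite{rains} and a rule for converting symplectic Demazure characters into odd orthogonal characters.

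\section{The walk formula in type $C$}\label{sec:C}

Let $\Phi$ be the root system $B_n$ or $C_n$, with Weyl group $W_n$ (the signed permutations) and half sum of positive roots $\rho$. For a root $\xi$, let $t_\xi$ be $t_s$ or $t_l$ according to its length. Given dominant weights $\lambda,\mu$, the {\em Kostka-Foulkes polynomial} is
\begin{equation}\label{defK}
K^\Phi_{\lambda\mu}(t_s,t_l):=\sum_{w\in W_n}\sgn(w)\,\bigl[x^{w(\lambda+\rho)-\mu-\rho}\bigr]\prod_{\xi\in\Phi^+}\frac{1}{1-t_\xi x^\xi}\,,
\end{equation}
where the brackets denote a coefficient. We write $K^B_{\lambda\mu}$ and $K^C_{\lambda\mu}$.

Both types fit into one family. Let
\[C(x):=\prod_{i<j}\frac{(1-tx_j/x_i)(1-t/(x_ix_j))}{(1-x_j/x_i)(1-1/(x_ix_j))}\;\prod_{i}\frac{(1-a/x_i)(1-b/x_i)}{1-1/x_i^2}\,.\]
For a partition $\mu$ with at most $n$ parts, set $R_\mu:=\sum_{w\in W_n}w(x^\mu C(x))$. The {\em Hall-Littlewood polynomial} $P_\mu(x;t,a,b)$ is $R_\mu/N_\mu$, where $N_\mu$ is the coefficient of $x^\mu$ in $R_\mu$; this is a polynomial in $t$ and $ab$ with constant term $1$. The $P_\mu$ form a basis of the $W_n$-invariant Laurent polynomials over $\Z[t,a,b]$. By their orthogonality \cite{macorth,venk}, the coefficient of $P_\mu$ in an invariant $f$ is $[x^\mu]\,f/C(x)$, expanded in powers of $t,a,b$. The symplectic character is $sp_\lambda=P_\lambda(x;0,0,0)$, and we define
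\[sp_\lambda=\sum_\mu K_{\lambda\mu}(t,a,b)\,P_\mu(x;t,a,b)\,.\]
Thus $K_{\lambda\mu}(t,a,b)$ is given by (\ref{defK}), with $\rho=(n,\ldots,1)$ and with the product replaced by
\begin{equation}\label{partfn}
\prod_{i<j}\frac{1}{(1-tx_i/x_j)(1-tx_ix_j)}\;\prod_i\frac{1}{(1-ax_i)(1-bx_i)}\,.
\end{equation}
For partitions $\lambda,\mu$ and $\omega:=(\frac12,\ldots,\frac12)$, we obtain
\begin{gather}
K^C_{\lambda\mu}=K_{\lambda\mu}(t_s,\sqrt{t_l},-\sqrt{t_l})\,,\qquad K^B_{\lambda+\omega,\mu+\omega}=K_{\lambda\mu}(t_l,t_s,0)\,,\label{dict1}\\
P_\lambda(x;0,0,-1)=\sum_\mu K^B_{\lambda\mu}\,P_\mu(x;t_l,t_s,-1)\,.\label{dict2}
\end{gather}
Throughout the paper, $\N$ includes $0$ and
\[\alpha:=a+b\,,\qquad \beta:=-ab\,,\qquad \delta:=t+ab\,,\qquad\text{so that }\;t=\beta+\delta\,.\]
Our main result is the following.

\begin{theorem}\label{main} Let $n\ge 2$.

{\rm (1)} For all $\lambda,\mu$ we have $K_{\lambda\mu}(t,a,b)\in\N[\alpha,\beta,\delta]$. In particular, $K^C_{\lambda\mu}\in\N[t_l,\,t_s-t_l]$.

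{\rm (2)} For all dominant weights $\lambda,\mu$ we have $K^B_{\lambda\mu}\in\N[t_l,\,t_s-t_l,\,1-t_s]$.

{\rm (3)} Let $t_s,t_l\in[0,1]$, and let $\Phi$ be $B_n$ or $C_n$. Then $K^\Phi_{\lambda\mu}(t_s,t_l)\ge0$ for all $\lambda,\mu$ if and only if $t_l\le t_s$.

{\rm (4)} Let $t\ge0$ and $a,b\in[-1,1]$, with $ab\le0$. Then $K_{\lambda\mu}(t,a,b)\ge0$ for all $\lambda,\mu$ if and only if $a+b\ge0$ and $t+ab\ge0$.
\end{theorem}

Part (1) comes from an explicit formula, which we now describe. Choose $m\ge1$ such that $\lambda$ and $\mu$ fit in the rectangle $(m^n)$, and let
\[\widehat\mu:=(n-\mu'_m,\ldots,n-\mu'_1)\,,\]
where $\mu'$ is the conjugate partition. The walks take place in $\Z^m$. For $\gamma\in\Z^m$, let $\gamma^+$ be the partition obtained by sorting the $|\gamma_i|$. Let $s_0$ replace $\gamma_1$ by $1-\gamma_1$, let $s_i$ exchange $\gamma_i$ and $\gamma_{i+1}$ for $0<i<m$, and let $s_m$ negate $\gamma_m$. We call $i$ an {\em ascent} of $\gamma$ if
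\[\gamma_1\le0\;\;(i=0)\,,\qquad \gamma_i>\gamma_{i+1}\;\;(0<i<m)\,,\qquad\gamma_m>0\;\;(i=m)\,,\]
and a {\em descent} of $\gamma$ if it is an ascent of $s_i\gamma$.

List the entries of $\gamma$ by increasing absolute value. Among entries with the same absolute value, list first the positive ones from left to right, and then the others from right to left. The {\em rank} $r_i(\gamma)$ is the number of entries listed before $\gamma_i$. We use two auxiliary variables $\sigma,\tau$, and put
\[u_i(\gamma):=t^{|\gamma_i|}\tau^{r_i(\gamma)}\,,\qquad \tau_i:=\tau\;\;(0<i<m)\,,\qquad\tau_m:=\sigma\,.\]
If $i>0$ is an ascent of $\theta$, and $u_j:=u_j(\theta)$, we let
\begin{equation}\label{defv}
v_i(\theta):=\begin{cases}
u_i/u_{i+1}&\text{if $i<m$ and $\theta_{i+1}>0$}\\
u_{i+1}/u_i&\text{if $i<m$ and $\theta_i\le0$}\\
\sigma\beta\, u_iu_{i+1}/t&\text{if $i<m$ and $\theta_i>0\ge\theta_{i+1}$}\\
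\sigma\delta\, u_m/t&\text{if $i=m$ and $r_m(\theta)>0$}\\
\sigma(\delta+\beta u_m)\,u_m/t&\text{if $i=m$ and $r_m(\theta)=0$}\,.
\end{cases}
\end{equation}
In every case, $v_i(\theta)$ is an element of $\N[\beta,\delta]$ times a monomial in $\sigma,\tau$ of positive degree.

\begin{definition}
A {\em chain} to $\eta\in\Z^m$ is a sequence $0=\eta^0,\eta^1,\ldots,\eta^\ell=\eta$ with $\eta^k=s_{i_k}\eta^{k-1}$, where $i_k$ is an ascent of $\eta^{k-1}$. A {\em walk} along this chain is a sequence $p=(\gamma^0,\ldots,\gamma^\ell)$ with $\gamma^0=0$ and $\gamma^k\in\{\gamma^{k-1},s_{i_k}\gamma^{k-1}\}$. Step $k$ is a {\em stay} if $\gamma^k=\gamma^{k-1}$, and a {\em move} otherwise. We write $\en(p):=\gamma^\ell$.
\end{definition}

The weight of step $k$ is given by the following table, where $i:=i_k$, $\theta:=\eta^{k-1}$, and $\gamma:=\gamma^{k-1}$.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
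\begin{array}{l|c|c}
&i=0&i>0\\ \hline
\text{move, $i$ an ascent of $\gamma$}&\tau^{r_1(\gamma)-r_1(\theta)}&1\\
\text{move, $i$ a descent of $\gamma$}&\sigma^{-1}\tau^{-r_1(\gamma)-r_1(\theta)}&\tau_i\\
\text{stay, $i$ an ascent of $\gamma$}&\alpha\,t^{|\theta_1|}&v_i(\theta)\\
\text{any other stay}&\alpha\,t^{|\theta_1|}&1
\end{array}
\end{equation}
The weight $\wt(p)$ of a walk is the product of the weights of its steps. It is a nonzero element of $\N[\alpha,\beta,\delta]$ times a Laurent monomial $\sigma^e\tau^f$. We call $p$ {\em balanced} if $e=f=0$. Every $\eta$ has a chain (see Section \ref{demazure}). We fix one arbitrarily, and denote the set of balanced walks along it by $\cB(\eta)$.

\begin{theorem}\label{formC}
For partitions $\lambda,\mu\subseteq(m^n)$, we have
\[K_{\lambda\mu}(t,a,b)=\sum_{\substack{p\in\cB(\widehat\mu)\\ \en(p)^+=\widehat\lambda}}\wt(p)\,.\]
\end{theorem}

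This is deduced in Section \ref{sec:spec} from Theorem \ref{tech}. For $K^C_{\lambda\mu}$ one sets $\alpha=0$, $\beta=t_l$, and $\delta=t_s-t_l$. If moreover $t_s=t_l$, then each nonzero term is a power of $t$, so the formula gives a statistic for Lusztig's $t$-analog.

\begin{example}\label{ex1}
Let $n=2$, $m=1$, and $\mu=0$, so that $\widehat\mu=(2)$. The chain is $0,1,-1,2$, with $(i_1,i_2,i_3)=(0,1,0)$. Five of the six walks are balanced:
\[\begin{array}{c|ccccc}
p&(0,1,-1,2)&(0,1,-1,-1)&(0,0,0,1)&(0,0,0,0)&(0,1,1,0)\\ \hline
\wt(p)&1&\alpha t&\alpha&\alpha^2t&\delta+\beta t
\end{array}\]
Hence $K_{(1),0}=\alpha(1+t)$ and $K_{(1,1),0}=\alpha^2t+\delta+\beta t$. For $\alpha=0$, the latter is the polynomial in the Introduction.

Now take $m=2$ and $\alpha=0$, with the chain to $\widehat\mu=(2,2)$ given by the word $0,1,0,2,1,2,0,1,0$. The balanced walks ending at $0$ give
\[K^C_{(2,2),0}=\delta^2+\beta t+\beta\delta t+\beta^2t^2=t_s^2-t_st_l+t_l^2+t_s^2t_l-t_st_l^2+t_s^2t_l^2\,.\]
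\end{example}

The next result shows that the region of positivity cannot be enlarged.

\begin{proposition}\label{sharp}
For $n=2$, we have
\[\sum_{j\ge0}K_{(j,j),0}(t,a,b)\,X^j=\frac{1+abtX}{(1-tX)(1-abX)(1-a^2tX)(1-b^2tX)}\,.\]
If $t\ge0$, $a,b\in[-1,1]$, and $t+ab<0$, then $K_{(j,j),0}(t,a,b)<0$ for all large odd $j$.
\end{proposition}

\begin{proof}
If $w$ changes a sign, then the coordinates of $w((j,j)+\rho)-\rho$ have negative sum, so $w$ does not contribute to (\ref{defK}). Hence $K_{(j,j),0}$ is the coefficient of $(x_1x_2)^j$ in the product of $1-x_1/x_2$ and (\ref{partfn}). Put $X=x_1x_2$. By the Cauchy identity, this product is
\[\frac{1}{(1-tX)(1-abX)}\sum_{r\ge0}h_r(a,b)\,\frac{x_2^r\,(1-(x_1/x_2)^{r+1})}{1-tx_1/x_2}\,,\]
where $h_r$ is the complete symmetric polynomial. The only power of $X$ in the last fraction is $(tX)^{r/2}$, for even $r$. Since
\[\sum_kh_{2k}(a,b)U^k=\frac{1+abU}{(1-a^2U)(1-b^2U)}\,,\]
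the formula follows. Under the stated conditions $|ab|>t\ge a^2t,\,b^2t$. So $X=1/(ab)$ is a simple pole, and the only one of smallest modulus. The coefficient of $X^j$ is therefore asymptotic to a positive multiple of $(ab)^j$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main}}]
Part (1) follows from Theorem \ref{formC} and (\ref{dict1}). These also give part (2) for spin weights; the remaining weights are covered by Theorem \ref{formB} below. The conditions in (3) and (4) are thus sufficient.

For necessity, suppose that $\lambda_i=\mu_i$ for $i\le n-k$. Then only those $w$ which fix the first $n-k$ coordinates contribute to (\ref{defK}), and the polynomial equals the one of rank $k$ for the last $k$ coordinates. With $k=1$ we get $K_{(1^n),(1^{n-1})}=a+b$. With $k=2$ we see that the polynomials of Proposition \ref{sharp} occur in every rank. This proves (4), and (3) in type $C$. Type $B$ follows because the root systems $B_2$ and $C_2$ are isomorphic.
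\end{proof}

\section{Background on Koornwinder polynomials}

We collect the known results that we use. The variables are $y=(y_1,\ldots,y_m)$, and $W:=W_m$. For partitions, $\kappa\le\nu$ means that $\kappa_1+\cdots+\kappa_i\le\nu_1+\cdots+\nu_i$ for all $i$. Let $\cL_\nu$ be the span of the monomials $y^\gamma$ with $\gamma^+\le\nu$.

\subsection{Chains and Demazure characters}\label{demazure}

The maps $s_0,\ldots,s_m$ are the reflections in the walls of the alcove $\frac12>\gamma_1>\cdots>\gamma_m>0$ in $\R^m$. They generate an affine Weyl group, which acts transitively on $\Z^m$, with $W$ as the stabilizer of $0$. Chains to $\eta$ correspond to reduced words for the shortest element taking $0$ to $\eta$. In particular they all have the same length $L(\eta)$, and $\eta^+$ minimizes $L$ in $W\eta$. A move changes $L$ by $\pm1$. So, for a walk $p$ along a chain to $\eta$,
\begin{equation}\label{triang}
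L(\en(p))<L(\eta)\;\text{ unless $p$ is the chain itself}\,,\qquad \en(p)^+\le\eta^+\,.
\end{equation}
The second statement is the usual compatibility of the Bruhat and dominance orders.

Let $f^{(i)}$ be obtained from $f$ by exchanging $y_i$ and $y_{i+1}$ if $0<i<m$, and by inverting $y_m$ if $i=m$. The {\em Demazure operators} of type $C_m$ are
\[\pi_if:=\frac{y_if-y_{i+1}f^{(i)}}{y_i-y_{i+1}}\;\;(0<i<m)\,,\qquad\pi_mf:=\frac{y_mf-y_m^{-1}f^{(m)}}{y_m-y_m^{-1}}\,.\]
The {\em Demazure characters} $D_\gamma$ are defined by $D_\nu=y^\nu$ for a partition $\nu$, and $D_{s_i\gamma}=\pi_iD_\gamma$ for an ascent $i>0$ of $\gamma$. Those with $\gamma^+\le\nu$ form a basis of $\cL_\nu$. We write $\pi$ for the Demazure operator of the longest element $w_0\in W$. It satisfies $\pi\pi_i=\pi$ and $\pi D_\gamma=sp_{\gamma^+}$.

\subsection{Koornwinder polynomials}

Let $A=(A_1,\ldots,A_4)$. For real parameters with $0\le q,\tau<1$ and $|A_k|<1$, consider the following weight on the compact torus, where each $\pm$ indicates a product over both signs:
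\[\prod_{i<j}\frac{(y_i^{\pm1}y_j^{\pm1};q)_\infty}{(\tau y_i^{\pm1}y_j^{\pm1};q)_\infty}\;\prod_i\frac{(y_i^{\pm2};q)_\infty}{\prod_k(A_ky_i^{\pm1};q)_\infty}\,.\]
The {\em Koornwinder polynomial} $M_\nu(y;q,\tau;A)$ is the $W$-invariant element of $\cL_\nu$ in which $y^\nu$ has coefficient $1$, and which is orthogonal to the invariants in $\cL_\kappa$ for all $\kappa<\nu$ \cite{koorn}. Its coefficients are rational functions of the parameters. By the definition, they are continuous on the above region, including at $q=0$ and at $\tau=0$, and they are symmetric in the $A_k$. Also
\[M_\nu(-y;q,\tau;A)=(-1)^{|\nu|}M_\nu(y;q,\tau;-A)\,,\]
and, by \cite{macorth,venk},
\[M_\nu(y;0,\tau;A_1,A_2,0,0)=P_\nu(y;\tau,A_1,A_2)\,.\]

Mimachi's duality \cite[Theorem 2.1]{mimachi} states that
\[\prod_{i=1}^n\prod_{j=1}^m\bigl(x_i+x_i^{-1}-y_j-y_j^{-1}\bigr)=\sum_{\mu\subseteq(m^n)}(-1)^{|\widehat\mu|}M_\mu(x;\tau,q;A)\,M_{\widehat\mu}(y;q,\tau;A)\,.\]
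Set $Q_\nu(y;t,a,b):=M_\nu(y;t,0;-a,-b,0,0)$. Then the duality specializes to
\[\prod_{i,j}\bigl(x_i+x_i^{-1}+y_j+y_j^{-1}\bigr)=\sum_{\mu\subseteq(m^n)}P_\mu(x;t,a,b)\,Q_{\widehat\mu}(y;t,a,b)\,.\]
It follows that $Q_\nu$ is polynomial in $t,a,b$. The left-hand side does not depend on the parameters, and $Q_\nu(y;0,a,b)=P_\nu(y;0,-a,-b)$. Comparing the right-hand sides for two choices of parameters, and using (\ref{dict2}), we get
\begin{align}
Q_{\widehat\mu}(y;t,a,b)&=\sum_{\lambda\subseteq(m^n)}K_{\lambda\mu}(t,a,b)\,sp_{\widehat\lambda}(y)\,,\label{dualC}\\
Q_{\widehat\mu}(y;t_l,t_s,-1)&=\sum_{\lambda\subseteq(m^n)}K^B_{\lambda\mu}(t_s,t_l)\,P_{\widehat\lambda}(y;0,0,1)\,.\label{dualB}
\end{align}

We also need a difference equation of Rains \cite[Sections 3 and 5]{rains}. Let
\[f(y)=M_\nu\bigl(q^{-1/2}y;\,q,\tau;\,q^{1/2}A_1,\,q^{1/2}A_2,\,q^{-1/2}A_3,\,q^{-1/2}A_4\bigr)\,.\]
Then, with $\epsilon$ running over the $2^m$ ways of inverting some of the variables, the sum
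\begin{equation}\label{rains}
\sum_\epsilon\epsilon\Biggl(f\cdot\prod_i\frac{(1-A_1/y_i)(1-A_2/y_i)}{1-1/y_i^2}\prod_{i<j}\frac{1-\tau/(y_iy_j)}{1-1/(y_iy_j)}\Biggr)
\end{equation}
is a scalar multiple of $M_\nu(y;q,\tau;A)$.

\subsection{The affine Hecke algebra}\label{hecke}

For the facts below, see \cite{noumi,sahi,stokman}. Let $f^{(0)}$ be obtained from $f$ by replacing $y_1$ with $q/y_1$. Put $\tau_0:=-A_1A_2/q$, $\tau_m:=-A_3A_4$, and $\tau_i:=\tau$ otherwise. Define
\begin{align*}
T_0f&:=\tau_0f+\frac{(1-A_1/y_1)(1-A_2/y_1)}{1-q/y_1^2}\,(f^{(0)}-f)\,,\\
T_if&:=\tau f+\frac{1-\tau y_i/y_{i+1}}{1-y_i/y_{i+1}}\,(f^{(i)}-f)\qquad(0<i<m)\,,\\
T_mf&:=\tau_mf+\frac{(1-A_3y_m)(1-A_4y_m)}{1-y_m^2}\,(f^{(m)}-f)\,.
\end{align*}
These operators preserve each $\cL_\nu$. They satisfy the braid relations of type $\widetilde C_m$, as well as
\[(T_i-\tau_i)(T_i+1)=0\,,\qquad T_iy_iT_i=\tau y_{i+1}\;\;(0<i<m)\,.\]
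The element $\Theta:=T_1\cdots T_{m-1}T_mT_{m-1}\cdots T_1$ commutes with $T_2,\ldots,T_m$. Let
\[Y_1:=\tau^{1-m}\,T_0\Theta\,,\qquad Y_{i+1}:=\tau\,T_i^{-1}Y_iT_i^{-1}\,.\]
Up to scalars, these are the conjugates by $T_{w_0}$ of the usual Cherednik operators. They commute with each other. For $0<i<m$, the operator $T_i$ commutes with $Y_iY_{i+1}$ and with $Y_j$ for $j\ne i,i+1$, while $T_m$ commutes with $Y_j$ for $j<m$. The element
\[Z:=\sum_i(Y_i+\tau_0\tau_mY_i^{-1})\]
commutes with all the $T_i$, and
\begin{equation}\label{eigen}
ZM_\nu=\zeta_\nu M_\nu\,,\qquad\zeta_\nu:=\sum_i\bigl(\tau_0\tau_m\,q^{\nu_i}\tau^{m-i}+q^{-\nu_i}\tau^{i-m}\bigr)\,.
\end{equation}
Finally, the symmetrizer $\e:=\sum_{w\in W}T_w$ has $W$-invariant image. It satisfies $\e T_i=\tau_i\e$ for $i>0$, and $\e(y^\nu)=R_\nu(y;\tau,A_3,A_4)$.

\section{Specializing the intertwiners}\label{sec:spec}

From now on we work over $\Q(\sqrt t,a,b,\sqrt\sigma,\tau)$, and take
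\[q=t\,,\qquad A=(-a,\,-b,\,\sqrt\sigma,\,-\sqrt\sigma)\,,\qquad\text{so that }\;\tau_0=\beta/t\,,\;\;\tau_m=\sigma\,.\]
We write $M_\nu$ for the Koornwinder polynomial with these parameters. Note that the eigenvalues $\zeta_\nu$ are distinct.

For $i>0$, let $\tp_i:=\tau_iT_i^{-1}=T_i+1-\tau_i$. This operator becomes $\pi_i$ at $\sigma=\tau=0$. Define $\tD_\gamma$ in the same way as $D_\gamma$, using the $\tp_i$; this is unambiguous by the braid relations. The $\tD_\gamma$ with $\gamma^+\le\nu$ form a basis of $\cL_\nu$, since they specialize to one. We also let
\[G:=\sigma^{-1}\tau^{1-m}\,y_1\Theta=\tau^{m-1}\,y_1\,\tp_1^{-1}\cdots\tp_m^{-1}\cdots\tp_1^{-1}\,.\]

\begin{lemma}\label{action}
We have $G^2=\sigma^{-1}$, and $G$ commutes with $T_j$ and $Y_j$ for $j\ge2$. Furthermore,
\begin{align*}
\tp_i\tD_\gamma&=\begin{cases}\tD_{s_i\gamma}&\text{if $i$ is an ascent of $\gamma$}\\ \tD_\gamma&\text{if $s_i\gamma=\gamma$}\\ \tau_i\tD_{s_i\gamma}+(1-\tau_i)\tD_\gamma&\text{if $i$ is a descent of $\gamma$}\,,\end{cases}\\
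G\tD_\gamma&=\begin{cases}\tau^{r_1(\gamma)}\,\tD_{s_0\gamma}&\text{if $\gamma_1\le0$}\\ \sigma^{-1}\tau^{-r_1(\gamma)}\,\tD_{s_0\gamma}&\text{if $\gamma_1>0$}\,.\end{cases}
\end{align*}
\end{lemma}

\begin{proof}
By $y_iT_i=\tau T_i^{-1}y_{i+1}$, the operator $\sigma G$ is conjugate to $y_mT_m$. The latter is linear over the Laurent polynomials with $f^{(m)}=f$, and it sends $1\mapsto\sigma y_m$ and $y_m\mapsto1$. So its square is $\sigma$.

Clearly $G$ commutes with $T_j$ for $j\ge2$. For $m\ge2$, write $\Theta=T_1\Theta'T_1$. Up to scalars, we have $G=T_1^{-1}(y_2\Theta')T_1$ and $Y_2=(T_1^{-1}T_0T_1)\Theta'$. Since $T_0$ commutes with $y_2\Theta'$, and $G$ commutes with $\Theta'$, we see that $G$ commutes with $Y_2$. It then commutes with all $Y_j$, $j\ge2$.

The first case of the formula for $\tp_i$ is the definition, and the third follows from $\tp_i^2=(1-\tau_i)\tp_i+\tau_i$. For the second, let $w$ be the shortest element with $w\gamma^+=\gamma$. Then $s_iw=ws_j$ is longer than $w$, for some $s_j$ fixing $\gamma^+$, and $\tp_j$ fixes $y^{\gamma^+}$.

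Now let $\gamma_1=-k\le0$, so that $r:=r_1(\gamma)$ is the number of $j\ge2$ with $|\gamma_j|\le k$. As $G$ commutes with $\tp_2,\ldots,\tp_m$, we may assume that $(\gamma_2,\ldots,\gamma_m)$ is a partition. Exactly $h:=m-1-r$ of its parts exceed $k$. Apply the factors $\tp_i^{-1}$ of $G$ in turn. They move the entry $-k$ to the right end, change its sign, and move it back to position $h+1$. Each of these steps is at a descent or a fixed point, so the result is $y^{\gamma^+}$. Using $y_i\tp_i^{-1}=\tau^{-1}\tp_iy_{i+1}$, we conclude that
\[G\tD_\gamma=\tau^{m-1}y_1\tp_1^{-1}\cdots\tp_h^{-1}\,y^{\gamma^+}=\tau^{m-1-h}\,\tp_1\cdots\tp_h\,\bigl(y_{h+1}y^{\gamma^+}\bigr)=\tau^r\tD_{s_0\gamma}\,.\]
Here the exponent of $y_{h+1}y^{\gamma^+}$ is a partition. The case $\gamma_1>0$ follows from $G^2=\sigma^{-1}$ and $r_1(s_0\gamma)=r_1(\gamma)$.
\end{proof}

Let $i$ be an ascent of $\theta$, and write $u_j=u_j(\theta)$ and $v_i=v_i(\theta)$. Define
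\[k_0:=\frac{\alpha u_1}{1-\beta\sigma u_1^2}\,,\qquad k_i:=\frac{(1-\tau)v_i}{1-v_i}\;\;(0<i<m)\,,\qquad k_m:=\frac{\sigma u_m(\delta+(1-\sigma)\beta u_m)}{t-\beta\sigma u_m^2}\,.\]
The corresponding {\em intertwiners} are
\[I_0(\theta):=\tau^{-r_1(\theta)}(G+k_0)\,,\qquad I_i(\theta):=\tp_i+k_i\;\;(i>0)\,.\]
Given a chain to $\eta$, we set
\[E_\eta:=I_{i_\ell}(\eta^{\ell-1})\cdots I_{i_1}(\eta^0)\cdot1\,.\]
We also put
\[g_j(\eta):=\begin{cases}1/u_j(\eta)&\text{if $\eta_j>0$}\\ \tau_0\sigma\,u_j(\eta)&\text{if $\eta_j\le0$}\,.\end{cases}\]
Let $\cO$ be the ring of fractions of elements of $\Z[t^{\pm1},a,b,\sigma,\tau]$ whose denominator equals $1$ at $\sigma=\tau=0$. Setting $\sigma=\tau=0$ in $\cO$ is denoted by a bar.

One more piece of notation is needed for type $B$. Let $\nu=(\nu_1,\ldots,\nu_m)$ be a partition, and $\nu_{m+1}:=0$. For $S\subseteq\{1,\ldots,m\}$, let $\eta(S)$ be the weakly increasing arrangement of the numbers $\nu_j$ for $j\in S$ and $-\nu_j$ for $j\notin S$. Set
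\begin{equation}\label{defcS}
c_S:=\prod_{j\notin S}t^{\nu_j}\prod_{j\in S,\;j+1\notin S}\bigl(1-t^{\nu_j-\nu_{j+1}}\bigr)\,,\qquad F_r:=\prod_{i=1}^r(1-z/y_i)\,,
\end{equation}
where $z$ is a new variable.

\begin{theorem}\label{tech}
{\rm (1)} The polynomial $E_\eta$ does not depend on the chain, and $Y_jE_\eta=g_j(\eta)E_\eta$ for all $j$. The $E_\eta$ with $\eta^+\le\nu$ form a basis of $\cL_\nu$.

{\rm (2)} The coefficients of $E_\eta$ lie in $\cO$, and
\[\oE_\eta=\sum_{p\in\cB(\eta)}\wt(p)\,D_{\en(p)}\,,\qquad\pi(\oE_\eta)=Q_{\eta^+}(y;t,a,b)\,.\]

{\rm (3)} If $b=-tz$, then for every partition $\nu$ we have
\[\sum_Sc_S\;\pi\bigl(F_m\,\oE_{\eta(S)}\bigr)=Q_\nu(y;t,a,-z)\,.\]
\end{theorem}

\begin{proof}
We prove (1) here. Parts (2) and (3) are the subject of Sections \ref{part2} and \ref{part3}.

The eigenvalue equation holds for $\eta=0$, since $Y_j\cdot1=\tau_0\sigma\tau^{m-j}$. By the definition of the ranks, each entry keeps its rank when some $s_i$ moves a vector. Hence, if $i$ is an ascent of $\theta$, then $g(s_i\theta)$ is obtained from $g=g(\theta)$ as follows: we replace $g_1$ by $\tau_0\sigma/(tg_1)$ if $i=0$, exchange $g_i$ and $g_{i+1}$ if $0<i<m$, and replace $g_m$ by $\tau_0\sigma/g_m$ if $i=m$. Let $E$ be a joint eigenvector with eigenvalues $g$. We check that $I_i(\theta)E$ has the new eigenvalues.

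{\em Case $0<i<m$.} We have $Y_i\tp_i=(\tp_i+\tau-1)Y_{i+1}$. So $Y_i$ acts on $(\tp_i+k)E$ by $g_{i+1}$ provided that $k(g_i-g_{i+1})=(1-\tau)g_{i+1}$. This holds for $k=k_i$, because $v_i=g_{i+1}/g_i$. The commutation relations in Section \ref{hecke} give the other eigenvalues.

In the two remaining cases we use the following observation. Suppose that $U,V$ are invertible operators with $U^2=U_1U+U_0$ and $V^2=V_1V+V_0$ for scalars $U_1,U_0,V_1,V_0$, and that $UVE=hE$. Then $UE=U_1E+U_0h^{-1}VE$. It follows that $UV$ acts by $h':=U_0V_0/h$ on
\begin{equation}\label{rankone}
\Bigl(V+\frac{V_1h+V_0U_1}{h'-h}\Bigr)E\,.
\end{equation}

{\em Case $i=m$.} We have $Y_m=T_0'T_m$, where
\[T_0':=T_{m-1}^{-1}\cdots T_1^{-1}\,T_0\,T_1\cdots T_{m-1}\,.\]
Take $U=T_0'$, $V=T_m$, and $h=1/u_m$. Then $h'=\tau_0\sigma u_m$, and the operator in (\ref{rankone}) is
\begin{equation}\label{Im}
T_m+\frac{1-\sigma+\sigma(1-\tau_0)u_m}{1-\tau_0\sigma u_m^2}=\tp_m+k_m\,.
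\end{equation}

{\em Case $i=0$.} Take $U=\sigma T_0y_1^{-1}$ and $V=G$, so that $UV=Y_1$. The operator $y_1^{-1}T_0$ is linear over the Laurent polynomials with $f^{(0)}=f$. It sends $1\mapsto\tau_0y_1^{-1}$ and $y_1^{-1}\mapsto(1+\alpha y_1^{-1})/t$. Hence $U_1=\sigma\alpha/t$ and $U_0=\sigma^2\tau_0/t$, while $V_1=0$ and $V_0=1/\sigma$. With $h=\tau_0\sigma u_1$ we get $h'=1/(tu_1)$, and the operator in (\ref{rankone}) is $G+k_0$. In this case and the previous one, $V$ commutes with the other $Y_j$.

By Lemma \ref{action} and (\ref{triang}), $E_\eta$ is $\tD_\eta$ plus a combination of the $\tD_\gamma$ with $L(\gamma)<L(\eta)$ and $\gamma^+\le\eta^+$. This gives the statement on bases. Finally, $g_j(\eta)$ is $t^{-\eta_j}$ times a Laurent monomial in $\tau_0,\sigma,\tau$, and these four quantities are algebraically independent. So the joint spectrum of the $Y_j$ is simple, and $E_\eta$ is determined by its eigenvalues and its leading term.
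\end{proof}

Theorem \ref{formC} follows from Theorem \ref{tech} (2) with $\eta=\widehat\mu$, together with $\pi D_\gamma=sp_{\gamma^+}$ and (\ref{dualC}).

\section{The walk formula in type $B$}

Spin weights are covered by (\ref{dict1}) and Theorem \ref{formC}, so we consider partitions $\lambda,\mu\subseteq(m^n)$. We use the same walks as in Section \ref{sec:C}, with $(t,a,b)=(t_l,t_s,-t_l)$, that is,
\begin{equation}\label{parB}
t=t_l\,,\qquad\alpha=t_s-t_l\,,\qquad\beta=t_st_l\,,\qquad\delta=t_l(1-t_s)\,.
\end{equation}
For $\gamma\in\Z^m$, let $d(\gamma):=\max(0,-\gamma_1,\ldots,-\gamma_m)$. We write $\kappa\lhd\gamma$ if $\kappa$ is a partition such that $\gamma^+/\kappa$ is a horizontal strip contained in the first $d(\gamma)$ columns.

\begin{theorem}\label{formB}
Define $c_S$ and $\eta(S)$ with respect to $\nu=\widehat\mu$, and use the parameters {\rm(\ref{parB})}. Then
\[K^B_{\lambda\mu}(t_s,t_l)=\sum_{S\subseteq\{1,\ldots,m\}}c_S\sum_{\substack{p\in\cB(\eta(S))\\ \widehat\lambda\lhd\en(p)}}\wt(p)\,.\]
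Every term lies in $\N[t_l,\,t_s-t_l,\,1-t_s]$.
\end{theorem}

The proof rests on the following rule.

\begin{lemma}\label{strip}
For every $\gamma\in\Z^m$, we have
\[\pi(F_mD_\gamma)=\sum_{\kappa\lhd\gamma}z^{|\gamma^+|-|\kappa|}\,P_\kappa(y;0,0,z)\,.\]
\end{lemma}

\begin{proof}
Let $\nu:=\gamma^+$. By definition, $P_\kappa(y;0,0,z)=\pi(F_my^\kappa)$. Put $U_l(y):=y^{l+1}-y^{-l-1}$ and $V_l:=U_l-zU_{l-1}$. Up to the same Weyl denominator, $sp_\nu$ is $\det(U_{l_i}(y_j))$ with $l_i:=\nu_i+m-i$, and $P_\kappa(y;0,0,z)$ is $\det(V_{\kappa_i+m-i}(y_j))$. Setting $l_{m+1}:=-1$, we have
\[U_{l_i}-z^{l_i-l_{i+1}}U_{l_{i+1}}=\sum_{l_{i+1}<l\le l_i}z^{l_i-l}V_l\,.\]
Row operations therefore give
\begin{equation}\label{interlace}
sp_\nu=\sum_{\nu_i\ge\kappa_i\ge\nu_{i+1}}z^{|\nu|-|\kappa|}\,\pi(F_my^\kappa)\,.
\end{equation}
Let $0\le r\le m$. The operator $\pi$ absorbs its analog for the variables $y_{r+1},\ldots,y_m$. Applying (\ref{interlace}) in these variables, we get
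\begin{equation}\label{partial}
\pi(F_ry^\nu)=\sum_\kappa z^{|\nu|-|\kappa|}\,P_\kappa(y;0,0,z)\,,
\end{equation}
where $\kappa_i=\nu_i$ for $i\le r$, and $\nu_i\ge\kappa_i\ge\nu_{i+1}$ for $i>r$. In other words, $\nu/\kappa$ runs over the horizontal strips in the first $\nu_{r+1}$ columns.

It remains to show that $\pi(F_mD_\gamma)=\pi(F_ry^\nu)$ for some $r$ with $\nu_{r+1}=d(\gamma)$. For all $f,h$ we have $\pi_i(f\,\pi_ih)=(\pi_if)(\pi_ih)$, and therefore $\pi(f\,\pi_ih)=\pi(h\,\pi_if)$. Moreover, $\pi_iF_r=F_r$ for $i\ne r$, while $\pi_rF_r=F_{r-1}$ because $\pi_r(1/y_r)=0$. So, if $i>0$ is an ascent of $\theta$, then
\[\pi(F_rD_{s_i\theta})=\pi(F_{r'}D_\theta)\,,\qquad r':=\begin{cases}r&\text{if $i\ne r$}\\ r-1&\text{if $i=r$}\,.\end{cases}\]
Let $d_r(\theta)$ be the maximum of $0$, the $-\theta_j$ for $j\le r$, and the $|\theta_j|$ for $j>r$. We claim that $d_r(s_i\theta)=d_{r'}(\theta)$. This is clear if $i\ne r$ or $i=r=m$. If $i=r<m$, it follows from $\max(|\theta_r|,-\theta_{r+1})=\max(|\theta_r|,|\theta_{r+1}|)$, which holds since $\theta_r>\theta_{r+1}$. Repeating this step leads from $(m,\gamma)$ to some $(r,\nu)$, and $d(\gamma)=d_m(\gamma)=d_r(\nu)=\nu_{r+1}$. Now apply (\ref{partial}).
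\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{formB}}]
Take $z=1$, $t=t_l$, and $a=t_s$ in Theorem \ref{tech} (3). Expand the left-hand side by Theorem \ref{tech} (2) and Lemma \ref{strip}, and compare with (\ref{dualB}). For the last statement, use (\ref{parB}), the identity $t_s=t_l+(t_s-t_l)$, and
\[1-t_l^k=\bigl((1-t_s)+(t_s-t_l)\bigr)(1+t_l+\cdots+t_l^{k-1})\,.\qedhere\]
\end{proof}

\begin{example}
We continue Example \ref{ex1}, with $n=2$, $m=1$, and $\mu=0$. For $S=\{1\}$ we have $\eta(S)=2$ and $c_S=1-t^2$, and for $S=\emptyset$ we have $\eta(S)=-2$ and $c_S=t^2$. The balanced walks to $-2$ are obtained from those to $2$ by one more step, which makes the end nonpositive. For $\lambda=(1)$ the formula gives
\[K^B_{(1),0}=(1-t^2)\,\alpha(1+t)+t^2\bigl(1+\alpha(1+t)\bigr)=t_s-t_l+t_st_l\,.\]
This equals $K^C_{(1,1),0}$, as required by the isomorphism of $B_2$ and $C_2$.
\end{example}

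\begin{remarks}
(1) The variable $1-t_s$ cannot be omitted in type $B$. For $n=3$ one computes
\[K^B_{(1,1),0}=t_l(1+t_l+t_l^2)(1-t_s+t_s^2)\,,\]
whose homogeneous part of degree two is $-t_l(t_s-t_l)$.

(2) At $t_s=t_l=t$, the terms in Theorem \ref{formB} still contain factors $1-t$. So, unlike Theorem \ref{formC}, this theorem does not specialize to a charge formula.

(3) The region of positivity contains the curve $t_l=t_s^2$ with $0\le t_s\le1$. These are the parameters of the spherical functions of the unramified non-split groups $U_{2n}$ (type $B$) and $SO_{2n+2}$ (type $C$), with $1/t_s$ the order of the residue field.
\end{remarks}

\section{Proof of Theorem {\ref{tech} (2)}}\label{part2}

Expanding the product of intertwiners by Lemma \ref{action}, we obtain
\begin{equation}\label{exact}
E_\eta=\sum_p\widetilde{\wt}(p)\,\tD_{\en(p)}\,,
\end{equation}
where $p$ runs over all the walks along the chain, and $\widetilde{\wt}(p)$ is a product over the steps of $p$. The factor of a move is the one in (\ref{table}). The factor of a stay is $\tau^{-r_1(\theta)}k_0$ if $i=0$. If $i>0$, it is $k_i$ at an ascent, $1+k_i$ at a fixed point, and $1-\tau_i+k_i$ at a descent.

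Compare these factors with (\ref{defv}) and (\ref{table}). Each of them has the form $\sigma^e\tau^fh$ with $h\in\cO$, and the corresponding entry of the table is $\sigma^e\tau^f\,\overline h$. Therefore
\begin{equation}\label{lead}
\widetilde{\wt}(p)=\sigma^{e(p)}\tau^{f(p)}\,h_p\,,\qquad\wt(p)=\sigma^{e(p)}\tau^{f(p)}\,\overline{h_p}\,,\qquad h_p\in\cO\,.
\end{equation}
The main point is that $e(p)$ and $f(p)$ are never negative. We deduce this from the positivity of the terms.

Let $\nu:=\eta^+$, and write $R_\kappa:=R_\kappa(y;\tau,\sqrt\sigma,-\sqrt\sigma)$. Since $\e\tp_i=\e$, we have $\e\tD_\gamma=R_{\gamma^+}$. The numbers $u_j(\eta)$ are a permutation of the numbers $t^{\nu_j}\tau^{m-j}$. So part (1) gives $ZE_\eta=\zeta_\nu E_\eta$, and by (\ref{eigen}) the invariant $\e E_\eta$ is a multiple of $M_\nu$:
\begin{equation}\label{sym}
\sum_p\widetilde{\wt}(p)\,R_{\en(p)^+}=\e E_\eta=N(\eta)\,M_\nu\,.
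\end{equation}
If $\eta=\nu$, then by (\ref{triang}) only the chain itself ends in $W\nu$. Hence $N(\nu)$ is the leading coefficient $N_\nu$ of $R_\nu$. For an ascent $i>0$ of $\theta$, we have $N(s_i\theta)=(1+k_i)N(\theta)$. Thus $N(\eta)\in\cO$ and $\overline{N(\eta)}=1$ for all $\eta$.

Now fix $t=a=\frac12$ and $b=-\frac14$, so that $\alpha,\beta,\delta>0$, and let $\sigma,\tau$ tend to $0$ through positive values. Then $M_\nu$ tends to $Q_\nu(y;t,a,b)$, and $R_\kappa$ tends to $sp_\kappa$. So the coefficients of $N(\eta)M_\nu$ in the basis $\{R_\kappa\}$ remain bounded. By (\ref{sym}), each coefficient is a sum of terms $\widetilde{\wt}(p)$. By (\ref{lead}), all these terms are positive for small $\sigma,\tau$, because $\overline{h_p}>0$. Hence every $\sigma^{e(p)}\tau^{f(p)}$ is bounded for small positive $\sigma$ and $\tau$. As $\sigma$ and $\tau$ vary independently, this forces $e(p)\ge0$ and $f(p)\ge0$.

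These exponents do not depend on $t,a,b$. So all the terms in (\ref{exact}) have coefficients in $\cO$, and setting $\sigma=\tau=0$ leaves exactly the balanced walks. This proves the formula for $\oE_\eta$. Taking the limit in (\ref{sym}) gives $\pi(\oE_\eta)=Q_\nu(y;t,a,b)$ for $0<t<1$ and $a,b\in(-1,1)$. Both sides are polynomial in $t,a,b$, so they are equal.\qed

\section{Proof of Theorem {\ref{tech} (3)}}\label{part3}

We expand in the basis $\{E_\gamma\}$ the polynomial
\[f(y):=M_\nu\bigl(t^{-1/2}y;\,t,\tau;\,\sqrt{t\sigma},\,-\sqrt{t\sigma},\,-a/\sqrt t,\,-b/\sqrt t\,\bigr)\,,\]
and then take the limit in (\ref{rains}).

\begin{lemma}\label{ratios}
We have $f=\sum_{\gamma\in W\nu}c_\gamma E_\gamma$. If $i>0$ is an ascent of $\gamma$, then
\[c_\gamma=\frac{\tau-v_i}{1-v_i}\,c_{s_i\gamma}\;\;(i<m)\,,\qquad c_\gamma=\frac{(1-u_m)(1+\sigma u_m)}{u_m(1-\tau_0\sigma u_m^2)}\,c_{s_m\gamma}\;\;(i=m)\,,\]
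where $v_i=v_i(\gamma)$ and $u_m=u_m(\gamma)$.
\end{lemma}

\begin{proof}
In the variables $y_i':=\sqrt t/y_{m+1-i}$, the operators $T_m,\ldots,T_0$ become the operators $T_0,\ldots,T_m$ of Section \ref{hecke} for the parameters which appear in $f$. Also, $f$ is the Koornwinder polynomial in $y'$ with these parameters. Let $Z'$ be the corresponding central element. By (\ref{eigen}), $f$ spans the space of solutions of
\[T_if=\tau_if\;\;(0\le i<m)\,,\qquad Z'f=\zeta_\nu f\,.\]
This space is preserved by $Z$. So $f$ is an eigenvector of $Z$, and thus a combination of the $E_\gamma$ with $\gamma$ in a single orbit $W\kappa$. Since $f$ lies in $\cL_\nu$ and contains $y^\nu$, we have $\kappa=\nu$.

If $i>0$ is an ascent of $\gamma$, then the plane spanned by $E_\gamma$ and $E_{s_i\gamma}$ is stable under $T_i$. If $s_i\gamma=\gamma$, then the line spanned by $E_\gamma$ is stable under $T_i$. Indeed, in this case $g_{i+1}/g_i=1/\tau$ if $i<m$, and $g_m=\tau_0\sigma$ if $i=m$. The computation in the proof of Theorem \ref{tech} (1) then gives a constant $k$ for which $(T_i+k)E_\gamma$ has joint eigenvalues outside the spectrum, so this vector is zero. For $i=m$, these planes and lines are also stable under $T_0'=Y_mT_m^{-1}$.

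We have $T_if=\tau f$ for $0<i<m$, and $T_0'f=\tau_0f$. So the component of $f$ in each plane is proportional to $(T_i+1)E_\gamma$ if $i<m$, and to $(T_0'+1)E_\gamma$ if $i=m$. In the first case,
\[(T_i+1)E_\gamma=E_{s_i\gamma}+(\tau-k_i)E_\gamma=E_{s_i\gamma}+\frac{\tau-v_i}{1-v_i}\,E_\gamma\,.\]
In the second case, $(T_0')^{-1}E_\gamma=u_mT_mE_\gamma$. By the quadratic relation and (\ref{Im}),
\[\tau_0^{-1}(T_0'+1)E_\gamma=(1+u_mT_m)E_\gamma=u_mE_{s_m\gamma}+\frac{(1-u_m)(1+\sigma u_m)}{1-\tau_0\sigma u_m^2}\,E_\gamma\,.\qedhere\]
\end{proof}

Since $f\ne0$, the lemma shows that $c_{-\nu}\ne0$. We rescale $f$ so that $c_{-\nu}=t^{|\nu|}$.

\begin{lemma}\label{limit}
All the $c_\gamma$ lie in $\cO$, and $\overline f=\sum_Sc_S\,\oE_{\eta(S)}$. Moreover, $\sum_Sc_S=1$.
\end{lemma}

\begin{proof}
Let $\gamma\in W\nu$ be weakly increasing. Its entry of rank $m-j$ has absolute value $\nu_j$. Let $S$ be the set of those $j$ for which this entry is positive, so that $\gamma=\eta(S)$. By the rule for breaking ties, the sets arising in this way are those for which $j\in S$ and $j+1\notin S$ imply $\nu_j>\nu_{j+1}$. These are exactly the sets with $c_S\ne0$.

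We show by induction on $|S|$ that $c_\gamma\in\cO$ and $\overline{c_\gamma}=c_S$. For $S=\emptyset$ this is our normalization. Otherwise let $j:=\min S$. Then $\gamma_m=\nu_j$ has rank $r:=m-j$, and $u:=u_m(\gamma)=t^{\nu_j}\tau^r$. Change the sign of this entry, and move it to the left until the vector is weakly increasing. All these steps are at ascents, and the result $\gamma'$ corresponds to $S\setminus\{j\}$. The entries $\gamma_l$ which are passed are precisely the $r$ entries of smaller rank. By Lemma \ref{ratios},
\[c_\gamma=c_{\gamma'}\;t^{-\nu_j}\,\frac{(1-u)(1+\sigma u)}{1-\tau_0\sigma u^2}\prod_l\frac{1-w_l/\tau}{1-w_l}\,,\qquad w_l:=\begin{cases}\tau_0\sigma\,u\,u_l(\gamma)&\text{if $\gamma_l>0$}\\ u/u_l(\gamma)&\text{if $\gamma_l\le0$}\,.\end{cases}\]
Each $w_l$ is divisible by $\tau$, so $c_\gamma\in\cO$. Now set $\sigma=\tau=0$. The factor $1-u$ becomes $1-t^{\nu_m}$ if $j=m$, and $1$ otherwise. The quotient $w_l/\tau$ becomes $0$, unless $\gamma_l\le0$ has rank $r-1$. This happens exactly when $j<m$ and $j+1\notin S$, and then the quotient is $t^{\nu_j-\nu_{j+1}}$. So $\overline{c_\gamma}$ is $t^{-\nu_j}\,\overline{c_{\gamma'}}$, multiplied by $1-t^{\nu_j-\nu_{j+1}}$ if $j+1\notin S$. This agrees with (\ref{defcS}).

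If $\gamma$ is not weakly increasing, then we can sort it using ascents $i$ with $0<i<m$. Each of them contributes a factor $(\tau-v_i)/(1-v_i)$. Hence $c_\gamma\in\cO$ and $\overline{c_\gamma}=0$. This proves the formula for $\overline f$.

For the last statement, choose $S$ one index at a time, from $m$ down to $1$, and keep only the factors of $c_S$ with index at least $j$. By induction, the choices with $j\notin S$ have total weight $t^{\nu_j}$, and those with $j\in S$ have total weight
\[(1-t^{\nu_{j+1}})+t^{\nu_{j+1}}(1-t^{\nu_j-\nu_{j+1}})=1-t^{\nu_j}\,.\]
These add up to $1$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{tech} (3)}]
Let $b=-tz$, with $0<t<1$ and $a,z\in(-1,1)$. Up to a scalar, $f$ is the polynomial in (\ref{rains}) for $q=t$ and
\[(A_1,A_2,A_3,A_4)=(z,\,\sqrt\sigma,\,-a,\,-t\sqrt\sigma)\,.\]
So the sum (\ref{rains}) is a multiple of $M_\nu(y;t,\tau;z,\sqrt\sigma,-a,-t\sqrt\sigma)$. Let $\sigma,\tau\to0$. This Koornwinder polynomial tends to $Q_\nu(y;t,a,-z)$. Since $\overline f$ is symmetric in $y_1,\ldots,y_m$, the sum tends to
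\[\sum_\epsilon\epsilon\Biggl(\frac{F_m\,\overline f}{\prod_{i\le j}(1-1/(y_iy_j))}\Biggr)=\pi(F_m\overline f)\,.\]
Thus $\pi(F_m\overline f)$ is a multiple of $Q_\nu(y;t,a,-z)$.

To find the scalar, we take the coefficient of $sp_\nu$, which is $1$ in $Q_\nu$. By Lemma \ref{strip} and the determinants in its proof, $\pi(F_mD_\gamma)$ is $sp_{\gamma^+}$ plus a combination of the $sp_\kappa$ with $|\kappa|<|\gamma^+|$. All the $D_\gamma$ in $\oE_{\eta(S)}$ have $|\gamma^+|\le|\nu|$, by (\ref{triang}). So $sp_\nu$ has the same coefficient in $\pi(F_m\oE_{\eta(S)})$ as in $\pi(\oE_{\eta(S)})$, namely $1$. By Lemma \ref{limit}, the scalar is $\sum_Sc_S=1$. Both sides of the identity are polynomial in $t,a,z$, so it holds for all values.
\end{proof}

\end{document}
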